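# Determinizable Monoidal Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the regular monoidal languages that are accepted by deterministic monoidal automata: they are those whose syntactic pro divides a locally finite cartesian restriction prop. Without local finiteness, the same condition characterizes the causally closed languages. We show that the two classes differ, which rules out the criterion proposed by Earnshaw and Sobociński, and we determine exactly the shapes of alphabet for which they coincide. For every other shape, determinizability is $\Sigma^0_2$-complete, even among causally closed languages.

## 1 Introduction

Finite automata on words can always be made deterministic. Top-down tree automata cannot, but there is an exact criterion: a regular tree language has a deterministic top-down automaton just when it is closed under recombination of paths [11, §2.11]. The monoidal automata of Earnshaw and Sobociński [7] read planar string diagrams and include both models. Those authors proved that a regular monoidal language has a deterministic automaton if its syntactic pro is a cartesian restriction prop, and only if it is *causally closed*. They asked for a necessary and sufficient condition, and named causal closure as a candidate.

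In this paper we answer their question. We strengthen their sufficient condition to an equivalence: a regular language is determinizable exactly when its syntactic pro *divides* a locally finite cartesian restriction prop (Theorem 12). Causal closure is the same condition without finiteness.

We then determine when the difference matters. Causal closure suffices for languages in which wires can be discarded (Theorem 17). It also suffices over alphabets of certain shapes, which we call tame (Theorem 20). It fails for every other shape. There, determinizability is $\Sigma^0_2$-complete, and the cost of determinization has no computable bound (Theorem 28).

## 2 Related work

Earnshaw and Sobociński [7] introduced the automata, syntactic pros and causal closure used here, and posed our problem in their concluding section. The theory is developed further in [5, 6, 8, 9]; to our knowledge the problem has remained open. Our proof of Theorem 12 retains their idea of using morphisms $0\to1$ as states. Division is borrowed from the algebraic theory of word languages [10], and the algebra of partial maps from [3, 4].

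Gécseg and Steinby [11] give an account of path closure for trees, which is essentially case 3 of Theorem 20. Case 2 is the bottom-up subset construction, treated in [7, §7.1]. Blum and Drewes [1] unfold regular languages of acyclic graphs into tree languages. We use a similar unfolding, with the added requirement that it be a planar diagram.

Inoue and Nakamura [13], and Potthoff, Seibert and Thomas [15], separated deterministic from non-deterministic automata on pictures and acyclic graphs. Separations of this kind do not by themselves settle our question. A counterexample must be causally closed among *all* planar diagrams over its alphabet, and over some shapes of alphabet with non-determinizable languages there is no counterexample.

La Torre, Madhusudan and Parlato [14] studied visibly pushdown automata with several stacks, and Bollig [2] encoded grids in the inputs of two-stack automata. The words in Section 6.1 follow Bollig's encoding. Deriving a non-recursive size trade-off from Turing machine computations is a classical method; see Hartmanis [12].

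## 3 Monoidal automata and their events

We recall the definitions we need from [7], and then give a combinatorial description of causal closure. Composition is written in diagrammatic order, as $f;g$.

### 3.1 Monoidal languages and automata

A *pro* is a strict monoidal category whose monoid of objects is $(\mathbb N,+)$, and a *prop* is a symmetric pro. Pro morphisms are strict monoidal functors that are the identity on objects. A pro is *locally finite* if its hom-sets are finite.

**Definition 1.** A *monoidal alphabet* $\Gamma$ is a finite set of generators $\gamma:n\to m$. The pair $(n,m)$ is the *type* of $\gamma$. Morphisms of the free pro $\mathscr F\Gamma$ are *diagrams*, and morphisms $0\to0$ are *scalars*. A *monoidal language* is a set of scalar diagrams.

Every diagram is a composite of *layers* $\mathrm{id}_i\otimes\gamma\otimes\mathrm{id}_j$. Its *graph* records its boxes, their labels, and the numbered ports connected by each wire. The graph is acyclic and does not depend on the choice of layers.

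**Definition 2.** An *automaton* $\Delta$ consists of a set $Q$ of states and a transition relation $\Delta_\gamma\subseteq Q^n\times Q^m$ for each $\gamma:n\to m$. It is *finite* if $Q$ is finite, and *deterministic* if each $\Delta_\gamma$ is a partial function. A *run* on a diagram labels its wires by states so that every box carries a transition. The automaton *accepts* the scalars that have a run. The language of a finite automaton is called *regular*, and that of a finite deterministic automaton *determinizable*.

Acceptance depends only on the graph. An automaton extends to a pro morphism $\Delta:\mathscr F\Gamma\to\mathsf{Rel}_Q$, where $\mathsf{Rel}_Q(n,m)$ is the set of relations from $Q^n$ to $Q^m$. It accepts $D$ just when $\Delta(D)=\mathrm{id}_0$. A deterministic automaton takes values in the sub-pro $\mathsf{Par}_Q$ of partial functions.

**Definition 3.** For $\alpha,\beta:n\to m$, write $\alpha\equiv_L\beta$ if
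$$\mu;(\mathrm{id}_i\otimes\alpha\otimes\mathrm{id}_j);\nu\in L\iff\mu;(\mathrm{id}_i\otimes\beta\otimes\mathrm{id}_j);\nu\in L$$
whenever these composites are scalars. The quotient $\mathrm{Syn}(L)=\mathscr F\Gamma/{\equiv_L}$ is the *syntactic pro*, with quotient morphism $\eta_L$.

**Observation 4** ([7, §5])**.** If $L$ is the language of $\Delta$, then $\Delta(\alpha)=\Delta(\beta)$ implies $\alpha\equiv_L\beta$. Consequently $L=\eta_L^{-1}(\mathrm{id}_0)$, and $\mathrm{Syn}(L)$ is locally finite when $L$ is regular.

### 3.2 Events

At a given box, a deterministic automaton can use only the past of that box, and it cannot tell shared parts of that past from separate copies. We record this information as a tree.

**Definition 5.** *Events* and *terms* are defined by mutual induction. If $\gamma:n\to m$ is a generator and $t_1,\dots,t_n$ are terms, then $e=\gamma(t_1,\dots,t_n)$ is an event and $e.1,\dots,e.m$ are terms. The *subevents* of $e=\gamma(e_1.j_1,\dots,e_n.j_n)$ are $e$ and the subevents of the $e_i$.

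In a diagram $\alpha:0\to m$, each box receives an event and each wire a term: a $\gamma$-box with input terms $t_1,\dots,t_n$ has event $e=\gamma(t_1,\dots,t_n)$ and output terms $e.j$. Write $E(\alpha)$ for the finite set of events of $\alpha$, and put $E(L)=\bigcup_{D\in L}E(D)$. These sets are closed under subevents.

A deterministic automaton $\delta$ evaluates terms recursively. The event $e=\gamma(t_1,\dots,t_n)$ is *defined* if each $t_i$ has a value $q_i$ and $\delta_\gamma(q_1,\dots,q_n)$ exists. Its components are then the values of the terms $e.j$.

**Lemma 6.**

1. A deterministic automaton accepts $D$ if and only if every event of $D$ is defined.
2. For each set $\mathcal E$ of events closed under subevents, there is a deterministic automaton $\tau_{\mathcal E}$ with language $\{D\mid E(D)\subseteq\mathcal E\}$. It is finite if $\mathcal E$ is finite.

*Proof.* By induction on layers, a run must label each wire by the value of its term. Conversely, these values form a run when all events are defined. For (2), take as states the terms $e.j$ with $e\in\mathcal E$. Let $\gamma$ send $(t_1,\dots,t_n)$ to $(e.1,\dots,e.m)$ exactly when $e=\gamma(t_1,\dots,t_n)$ belongs to $\mathcal E$. The defined events are then those of $\mathcal E$. ∎

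### 3.3 Causal closure

**Definition 7.** A *cartesian restriction prop* is a prop with a commutative comonoid $(\mathrm{cp}_n,!_n)$ on each object $n$, compatible with $\otimes$, such that $f;\mathrm{cp}_m=\mathrm{cp}_n;(f\otimes f)$ for every $f:n\to m$.

For every set $Q$, copying and discarding make $\mathsf{Par}_Q$ a cartesian restriction prop. In any cartesian restriction prop, scalars commute with all morphisms under $\otimes$ and satisfy $s\otimes s=s$. They therefore form a semilattice with top element $\mathrm{id}_0$, in which $s\le s'$ means $s\otimes s'=s$.

For $f:0\to m$, write $\bar f=f;!_m$. Let $\pi_j:m\to1$ discard all wires except the $j$th. Given a pro morphism $\varphi$ from $\mathscr F\Gamma$ to a cartesian restriction prop, we interpret $e=\gamma(t_1,\dots,t_n)$ and its terms by
$$\varphi[e]=\bar f,\qquad\varphi[e.j]=f;\pi_j,\qquad\text{where }f=(\varphi[t_1]\otimes\dots\otimes\varphi[t_n]);\varphi(\gamma).$$

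**Lemma 8.** If $\alpha:0\to m$ has output terms $t_1,\dots,t_m$, then
$$\varphi(\alpha)=\Big(\bigotimes_{e\in E(\alpha)}\varphi[e]\Big)\otimes\varphi[t_1]\otimes\dots\otimes\varphi[t_m].$$

*Proof.* For $f:0\to m$ we have $f;\mathrm{cp}_m=f\otimes f$. Discarding the first copy gives $f=\bar f\otimes f$. When $m\ge1$, making $m$ copies and keeping the $j$th wire of the $j$th copy is the identity, so $f=(f;\pi_1)\otimes\dots\otimes(f;\pi_m)$. Thus, for all $m\ge0$,
$$f=\bar f\otimes(f;\pi_1)\otimes\dots\otimes(f;\pi_m).$$

Now use induction on the layers of $\alpha$. By this identity, a new box with event $e$ replaces the factors for its input terms by $\varphi[e]$ and the factors for its output terms. The scalar $\varphi[e]$ can be moved to the front, and repetitions are absorbed by idempotence. ∎

**Definition 9** ([7, §6])**.** Let $\mathcal H:\mathscr F\Gamma\to\mathscr F_\downarrow\Gamma$ be the canonical morphism to the free cartesian restriction prop on $\Gamma$. A *causal history* of $L$ is a scalar $c\ge\mathcal H(D)$, for some $D\in L$. The *causal closure* $\mathrm{cl}(L)$ consists of the scalars $D$ for which $\mathcal H(D)$ is a monoidal product of causal histories of $L$. The language is *causally closed* if $\mathrm{cl}(L)=L$.

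**Proposition 10.** Let $L$ contain the empty diagram. Then
$$\mathrm{cl}(L)=\{D\mid E(D)\subseteq E(L)\}.$$
Moreover, $L$ is causally closed if and only if it is the language of a possibly infinite deterministic automaton.

*Proof.* By Lemma 8, $\mathcal H(D)=\bigotimes_{e\in E(D)}\mathcal H[e]$ for every scalar $D$. Hence $\mathcal H[e]$ is a causal history of $L$ whenever $e\in E(L)$, and $E(D)\subseteq E(L)$ implies $D\in\mathrm{cl}(L)$.

Conversely, by freeness the automaton $\tau=\tau_{E(L)}$ factors as $\mathcal H;\tau'$, for a morphism $\tau':\mathscr F_\downarrow\Gamma\to\mathsf{Par}_Q$. This morphism sends $\mathcal H(L)$ to $\mathrm{id}_0$. It preserves the order and the product of scalars, so it also sends products of causal histories to $\mathrm{id}_0$. Thus $\tau$ accepts every $D\in\mathrm{cl}(L)$, which means $E(D)\subseteq E(L)$.

If $L$ is causally closed, it is therefore the language of $\tau$. If $L$ is the language of any deterministic automaton, all events of $E(L)$ are defined in that automaton, so $\mathrm{cl}(L)\subseteq L$ by Lemma 6. ∎

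## 4 An algebraic characterization

Classes of regular word languages are usually described by asking that the syntactic monoid divide a monoid of a given kind. We apply the same idea to syntactic pros.

**Definition 11.** A pro $\mathscr A$ *divides* a pro $\mathscr C$ if there are a sub-pro $\mathscr B\subseteq\mathscr C$ and a full pro morphism $\mathscr B\to\mathscr A$.

**Theorem 12.** Let $L$ be a regular monoidal language.

1. $L$ is causally closed if and only if $\mathrm{Syn}(L)$ divides a cartesian restriction prop.
2. $L$ is determinizable if and only if $\mathrm{Syn}(L)$ divides a locally finite cartesian restriction prop.

*Proof.* Suppose that $L$ is the language of a deterministic automaton $\delta:\mathscr F\Gamma\to\mathsf{Par}_Q$. Its image is a sub-pro of $\mathsf{Par}_Q$. By Observation 4, $\delta(\alpha)\mapsto\eta_L(\alpha)$ is a well-defined full morphism from this image to $\mathrm{Syn}(L)$. If $Q$ is finite, $\mathsf{Par}_Q$ is locally finite. Together with Proposition 10, this proves both forward implications.

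Conversely, let $\mathscr B$ be a sub-pro of a cartesian restriction prop $\mathscr C$, and let $\rho:\mathscr B\to\mathrm{Syn}(L)$ be full. Choosing a preimage of each $\eta_L(\gamma)$ gives $\varphi:\mathscr F\Gamma\to\mathscr B$ with $\varphi;\rho=\eta_L$. Put
$$P=\{s\in\mathscr C(0,0)\mid s\ge p\text{ for some }p\in\mathscr B(0,0)\text{ with }\rho(p)=\mathrm{id}_0\}.$$
Then $\mathrm{id}_0\in P$, and $s\otimes s'\in P$ if and only if both $s$ and $s'$ lie in $P$.

A scalar $s$ of $\mathscr B$ lies in $P$ exactly when $\rho(s)=\mathrm{id}_0$. Indeed, if $p\otimes s=p$ and $\rho(p)=\mathrm{id}_0$, then applying $\rho$ gives $\rho(s)=\mathrm{id}_0$. Observation 4 and Lemma 8 now yield
$$D\in L\iff\varphi(D)\in P\iff\varphi[e]\in P\text{ for all }e\in E(D).\tag{$*$}$$

Define a deterministic automaton with state set $\mathscr C(0,1)$ as follows. For $\gamma:n\to m$ and states $x_1,\dots,x_n$, let $f=(x_1\otimes\dots\otimes x_n);\varphi(\gamma)$. Set
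$$\delta_\gamma(x_1,\dots,x_n)=(f;\pi_1,\ \dots,\ f;\pi_m)\quad\text{if }\bar f\in P,$$
and leave it undefined otherwise. By induction, an event $e$ is defined exactly when $\varphi[e']\in P$ for all its subevents $e'$, and then $e.j$ has value $\varphi[e.j]$. By $(*)$ and Lemma 6, the language of $\delta$ is $L$. So $L$ is causally closed, and it is determinizable if $\mathscr C(0,1)$ is finite. ∎

**Remark 13.** The sufficient condition of [7, §7.2] is the case $\mathscr B=\mathscr C=\mathrm{Syn}(L)$. That condition is not necessary. Over generators $0\to2$ and $2\to0$, the language of all scalars has a deterministic automaton with one state. Yet there is no diagram $1\to0$, so its syntactic pro has no counit.

## 5 When causal closure suffices

For trees, path closure suffices because every path in a trimmed automaton extends to an accepted tree. In this section we give conditions under which events can be extended in a similar way. Throughout, $\Delta$ is a finite automaton with state set $Q$ and language $L$.

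### 5.1 Discarding and the powerset construction

**Definition 14.** For $Z\subseteq Q$, the deterministic automaton $\delta^Z$ has the subsets of $Z$ as states. Given $\gamma:n\to m$ and states $X_1,\dots,X_n$, let
$$R=\{\vec q\in Z^m\mid(\vec p,\vec q)\in\Delta_\gamma\text{ for some }\vec p\in X_1\times\dots\times X_n\}.$$
The transition is undefined if $R$ is empty. Otherwise it returns the $m$ projections of $R$.

A *$Z$-lift* of $e=\gamma(e_1.j_1,\dots,e_n.j_n)$ is a transition $(\vec p,\vec q)\in\Delta_\gamma$ with $\vec q\in Z^m$, together with, for each $i$, a $Z$-lift of $e_i$ whose $j_i$th output is $p_i$. Repeated subevents are lifted independently.

By induction, $e$ is defined in $\delta^Z$ exactly when it has a $Z$-lift, and the value of $e.j$ is the set of $j$th outputs of its lifts. A run on a scalar that uses only states in $Z$ provides $Z$-lifts of all its events.

An event can be turned into a planar diagram by means of diagrams $1\to0$, which we call *stoppers*. For $e$ as above, put
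$$U(e)=(V_1\otimes\dots\otimes V_n);\gamma,$$
where $V_i:0\to1$ is $U(e_i)$ followed by a stopper on every output except the $j_i$th. Attaching stoppers to all outputs of $U(e)$ gives a scalar, called an *unfolding* of $e$. Different stoppers may be used in different places. Every unfolding of $e$ has $e$ among its events.

Call a state $q$ *terminable* if some stopper has a run with input $q$.

**Lemma 15.** Let $Z$ be the set of terminable states. If $L$ is causally closed and every event of $E(L)$ has a $Z$-lift, then the language of $\delta^Z$ is $L$.

*Proof.* By Lemma 6, $\delta^Z$ accepts every element of $L$. Conversely, suppose that $e$ has a $Z$-lift. At each unused output, choose a stopper that terminates the state given by the lift. The resulting unfolding has a run of $\Delta$, so $e\in E(L)$. Hence $\delta^Z$ accepts only elements of $\mathrm{cl}(L)=L$. ∎

**Definition 16.** A language $L$ *admits discarding* if there is a stopper $\kappa$ such that $\alpha;\beta\in L$ implies $\alpha;\kappa^{\otimes n}\in L$, for all $\alpha:0\to n$ and $\beta:n\to0$.

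**Theorem 17.** A regular language that admits discarding is determinizable if and only if it is causally closed. In that case $2^{|Q|}$ states suffice.

*Proof.* Necessity follows from Proposition 10. Suppose that $L$ is causally closed. Let $e\in E(L)$, and let $D$ be its unfolding with $\kappa$ as every stopper.

Each subevent $e'$ of $e$ occurs in some $\alpha;\beta\in L$, where we can take $\alpha$ to end with the box of $e'$. Then $\alpha;\kappa^{\otimes n}\in L$, and this diagram contains all events that arise when $\kappa$ is attached to a term $e'.j$. Therefore $E(D)\subseteq E(L)$, and so $D\in L$.

Fix a run on $D$. We show that every box outside the stoppers has terminable outputs, working backwards from the box of $e$. A wire that enters a stopper certainly carries a terminable state. If all outputs of a box $\gamma$ are terminable, then its $i$th input is terminated by
$$(V_1\otimes\dots\otimes V_{i-1}\otimes\mathrm{id}_1\otimes V_{i+1}\otimes\dots\otimes V_n);\gamma$$
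followed by suitable stoppers. The run therefore gives a lift of $e$ to the terminable states, and Lemma 15 applies. ∎

This gives a second characterization, valid over every alphabet.

**Corollary 18.** A language over $\Gamma$ is determinizable if and only if it has the form $L'\cap\mathscr F\Gamma(0,0)$, where $L'$ is a regular, causally closed language that admits discarding, over $\Gamma$ extended by one generator $1\to0$.

*Proof.* Given a finite deterministic automaton, interpret the new generator by the total map $Q\to Q^0$. The resulting language has the three properties. Conversely, determinize $L'$ by Theorem 17 and forget the new generator. ∎

### 5.2 Tame shapes

Word and tree languages arise by restricting the types of generators. We now consider all restrictions of this kind.

**Definition 19.** A type $(n,m)$ is

- a *source* if $n=0<m$, and a *sink* if $m=0<n$;
- a *fork* if $m\ge2$, and a *join* if $n\ge2$;
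- *inner* if $n,m\ge1$.

A *shape* is a set $S\subseteq\mathbb N^2$. An alphabet *has shape* $S$ if the types of all its generators lie in $S$. A shape is *wild* if it contains a source, a sink, a fork and a join, not necessarily distinct, and at least one of its forks or joins is inner. Otherwise it is *tame*.

**Theorem 20.** Over an alphabet of tame shape, a regular language is determinizable if and only if it is causally closed.

*Proof.* Again only sufficiency needs proof. Let $L$ be causally closed. There are four cases.

*Case 1: no source, or no sink.* Following a wire of a scalar backwards leads to a source, and following it forwards leads to a sink. So scalars have no wires, $E(L)$ is finite, and $\tau_{E(L)}$ is a finite automaton for $L$.

*Case 2: no fork.* Each connected component of a scalar is a tree directed towards its unique box without outputs. A $Q$-lift of the event of that box is the same thing as a run on the component. Hence the language of $\delta^Q$ is $L$.

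*Case 3: no join.* Every wire of a scalar enters a box with exactly one input. If the outputs of that box carry terminable states in a run, so does its input. By backwards induction, every state in a run on a scalar is terminable, and Lemma 15 applies.

*Case 4: no inner fork and no inner join.* All inner generators have type $(1,1)$. A term thus consists of a source generator $\sigma$, an output number $j$, and a chain $u$ of inner generators. Call $(\sigma,j,\Delta(u))$ its *profile*. There are finitely many profiles, and we take them as states.

Sources and inner generators act on profiles by the evident total functions. A generator $\omega$ without outputs is defined on a tuple of profiles exactly when $E(L)$ contains an event $\omega(t'_1,\dots,t'_n)$ with those profiles. This automaton accepts every element of $L$.

Suppose that it accepts $D$, and let $e=\omega(t_1,\dots,t_n)$ be the event of a box of $D$ without outputs. Some $D'\in L$ has an $\omega$-box whose inputs have the same profiles. These inputs are the ends of disjoint chains of inner boxes. Replace the $i$th chain by the chain of $t_i$. The result is a planar diagram with event $e$, and it has a run because each chain was replaced by one with the same transition relation. Hence $e\in E(L)$.

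Every event of $D$ is a subevent of such an $e$. Therefore $D\in\mathrm{cl}(L)=L$. ∎

## 6 When causal closure does not suffice

We first construct counterexamples over two particular alphabets, and then transfer them to all wild shapes. In these examples, a non-deterministic automaton uses the wires of a diagram as the stacks of a machine. A deterministic automaton is unable to retain information passed along those wires.

### 6.1 Two-stack diagrams

We assign colours to the ports of generators, and call a scalar *well coloured* if each wire has the same colour at both ends. The well-coloured scalars form the language of a deterministic automaton whose states are the colours.

**Definition 21.** The alphabet $\Theta$ has the following ten generators, shown with their port colours. The empty word is $\varepsilon$.
$$\begin{array}{llll}
s:\varepsilon\to h_0,&s_1:h_0\to y\,h_1,&s_2:h_1\to h\,\bar y,&z:h\to\bar y\,y,\\
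a:h\to x\,h,&\bar a:h\to\bar x\,h,&b:h\to h\,\bar x,&\bar b:h\to h\,x,\\
c:x\,\bar x\to\varepsilon,&c':y\,\bar y\to\varepsilon.
\end{array}$$
The generators $c$ and $c'$ are *caps*. Exchanging the inputs and outputs of every generator gives the mirror alphabet $\Theta^{\mathrm{op}}$.

In a well-coloured scalar, the wires coloured $h_0,h_1,h$ form disjoint paths, which we call *spines*. A spine reads $s\,s_1s_2\,w\,z$ for a word $w\in\{a,\bar a,b,\bar b\}^*$. Taken alone, it is a diagram whose output colours spell
$$y\,u\,\bar y\;y\,v\,\bar y.$$
Here $u$ is obtained from $w$ by $a\mapsto x$, $\bar a\mapsto\bar x$, erasing the other letters. The word $v$ is obtained from the reverse of $w$ by $\bar b\mapsto x$, $b\mapsto\bar x$, erasing the other letters.

Call $w$ *balanced* if its projections to $\{a,\bar a\}$ and $\{b,\bar b\}$ are Dyck words, with $a$ and $b$ as opening brackets. Equivalently, $u$ and $v$ are Dyck words with $x$ as opening bracket. In that case, capping matching brackets gives a connected scalar $D_w$. Its caps link each $a$ to the matching $\bar a$, each $b$ to the matching $\bar b$, and both $s_1$ and $s_2$ to $z$.

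Planarity prevents caps from linking different spines.

**Lemma 22.** Every connected component of a well-coloured scalar over $\Theta$ has the graph of $D_w$, for some balanced word $w$.

*Proof.* See Appendix A. ∎

For a set $K$ of balanced words, let $L_K$ consist of the well-coloured scalars in which every component has the graph of some $D_w$ with $w\in K$. Let $L_K^{\mathrm{op}}$ be its mirror image over $\Theta^{\mathrm{op}}$.

**Lemma 23.** For every $K$, the languages $L_K$ and $L_K^{\mathrm{op}}$ are causally closed. They are determinizable if $K$ is finite.

*Proof.* Suppose that $E(D)\subseteq E(L_K)$. Colours are checked deterministically, so $D$ is well coloured by Lemma 6. By Lemma 22, each of its components is some $D_w$. The event of the last box of its spine determines $w$: we read the word by following spine inputs backwards. This event also occurs in some $D_{w'}$ with $w'\in K$, so $w=w'$. Hence $D\in L_K$.

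The same argument applies to $L_K^{\mathrm{op}}$, where the last box of a spine is $s$ instead of $z$. If $K$ is finite, each language has finitely many events, and Lemma 6(2) applies. ∎

For $m,N\ge1$, consider the balanced word
$$w_{m,N}=b^N\big((\bar b\,a)^N(\bar a\,b)^N\big)^m\,\bar b^N.$$
We call its $m$ repeated factors *sweeps*.

Let $T$ be a deterministic Turing machine with a distinguished state, running forever on an initially blank, one-way infinite tape. Let $H_T$ be the set of $n\ge1$ such that $T$ is in the distinguished state after exactly $n$ steps. Put
$$K_T=\{w_{n,n+1}\mid n\in H_T\}.$$

**Lemma 24.** Finite automata for $L_{K_T}$ and $L_{K_T}^{\mathrm{op}}$ can be computed from $T$.

*Proof.* See Appendix A. ∎

**Lemma 25.** If $n\in H_T$, then every deterministic automaton for $L_{K_T}$ or $L_{K_T}^{\mathrm{op}}$ has at least $n$ states.

*Proof.* Suppose that it has fewer, and consider its run on $D_w$, or on the mirror image, for $w=w_{n,n+1}$. Let $q_0,\dots,q_{n-1}$ be the states with which the spine enters the successive sweeps. Then $q_i=q_j$ for some $i<j\le n-1$. Repeat the sweeps entered with $q_i,\dots,q_{j-1}$ one more time. We claim that the resulting diagram, which corresponds to $w_{n+j-i,\,n+1}$, is accepted.

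Over $\Theta$, the entering state of a sweep determines the states on all its outputs. The new sequence of entering states is
$$q_0,\dots,q_{j-1},\ q_i,\dots,q_{j-1},\ q_j,\dots,q_{n-1}.$$
Its first and last entries are unchanged, and each consecutive pair was already consecutive in the original run. A cap links ports in one sweep, in two consecutive sweeps, in the prefix and the first sweep, in the last sweep and the suffix, or at the two ends of the spine. Which ports are linked does not depend on the number of sweeps. So every box receives a tuple of states that a box with the same label received before, and the diagram is accepted.

Over $\Theta^{\mathrm{op}}$, the caps are sources and always emit the same states. Every sweep therefore acts on the spine state by the same partial function, and the claim is immediate.

In both cases we have a contradiction, since $w_{n+j-i,\,n+1}\notin K_T$. ∎

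**Example 26.** Let $T$ stay in its distinguished state forever, so that $K_T=\{w_{n,n+1}\mid n\ge1\}$. Then $L_{K_T}$ is regular and causally closed, but not determinizable. By Theorem 12, its locally finite syntactic pro divides a cartesian restriction prop, but divides no locally finite one.

### 6.2 Wild shapes

A wild shape need not contain the types used in $\Theta$ or $\Theta^{\mathrm{op}}$. We overcome this by adding wires that carry no data.

**Lemma 27.** Let $\Lambda$ be an alphabet. Let $S$ be a shape containing a source, a sink, an inner type other than $(1,1)$, and, for each type $(k,l)$ used in $\Lambda$, a type $(k',l')$ with $k'\ge k$ and $l'\ge l$.

Then there are an alphabet $\Gamma$ of shape $S$, an integer $d\ge1$, and a computable map $\Delta\mapsto\Delta^+$ from finite automata over $\Lambda$ to finite automata over $\Gamma$, whose respective languages $L$ and $L^+$ satisfy the following.

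1. If $L$ is causally closed, so is $L^+$.
2. If $L$ is determinizable, so is $L^+$.
3. If $L^+$ has a deterministic automaton with $r$ states, then $L$ has one with $r^d$ states.

*Proof.* See Appendix A. ∎

**Theorem 28.** For every wild shape $S$ there is an alphabet $\Gamma$ of shape $S$ with the following properties.

1. Some regular, causally closed language over $\Gamma$ is not determinizable.
2. Deciding whether a finite automaton over $\Gamma$ has a determinizable language is $\Sigma^0_2$-complete. Hardness holds already for automata whose languages are causally closed.
3. For automata over $\Gamma$ with determinizable languages, no computable function of the number of states bounds the size of a smallest equivalent deterministic automaton.

In particular, causal closure characterizes the determinizable regular languages over all alphabets of shape $S$ if and only if $S$ is tame.

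*Proof.* The types used in $\Theta$ are $(0,1)$, $(1,2)$ and $(2,0)$. If $S$ has an inner fork, it also has a join, and Lemma 27 applies with $\Lambda=\Theta$. Otherwise $S$ has an inner join and a fork, and the lemma applies with $\Lambda=\Theta^{\mathrm{op}}$.

Let $M_T$ be $L_{K_T}^+$ or $(L_{K_T}^{\mathrm{op}})^+$, accordingly. By Lemmas 23–25 and 27:

- a finite automaton for $M_T$ is computable from $T$;
- $M_T$ is causally closed;
- $M_T$ is determinizable if $H_T$ is finite;
- if $M_T$ has a deterministic automaton with $r$ states, then $n\le r^d$ for all $n\in H_T$.

Thus $M_T$ is determinizable exactly when $H_T$ is finite. The machine of Example 26 gives (1).

For (2), determinizability says that there exists a finite deterministic automaton that agrees with the given automaton on all scalars. Agreement on one scalar is decidable, so this is a $\Sigma^0_2$ condition. For hardness, recall that the set of indices of finite recursively enumerable sets is $\Sigma^0_2$-complete [16, Chapter IV]. Given an index, construct a machine $T$ that enumerates the corresponding set and spends one step in its distinguished state for each new element. Then $H_T$ is finite exactly when that set is finite.

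For (3), given any program, let $T$ simulate it and visit the distinguished state once if the program halts, and never otherwise. Then $M_T$ is determinizable. A computable bound on $r$ would give a computable bound $r^d$ on the halting time, and so would decide the halting problem.

The final assertion follows from (1) and Theorem 20. ∎

**Remark 29.** The theorem excludes more than the particular criterion proposed in [7]. By (2), no $\Pi^0_2$ property of automata characterizes determinizability. Causal closure is $\Pi^0_1$: its failure is witnessed by $D\notin L$ and $D_1,\dots,D_k\in L$ with $E(D)\subseteq\bigcup_iE(D_i)$.

Nor can determinizability be characterized among regular languages by any collection of rules of the form "if $D_1,\dots,D_k\in L$, then $D\in L$". Suppose that such a rule holds for all determinizable languages. Applying it to the language of $\tau_{\mathcal E}$, for $\mathcal E=\bigcup_iE(D_i)$, gives $E(D)\subseteq\mathcal E$. So the rule holds for all causally closed regular languages, including the one in (1).

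## 7 Conclusion and future work

Determinizability and causal closure are the finite and unrestricted forms of one algebraic condition. They agree for languages that admit discarding, and they agree throughout a shape precisely when that shape is tame.

Our classification allows several generators of the same type. It does not decide, for each individual alphabet of wild shape, whether that alphabet already carries a counterexample. It would also be interesting to know whether causal closure suffices when the connected diagrams of a language have a bounded number of causally independent wires. Finally, Lemma 22 depends on planarity, so the corresponding classification for languages in free props [8] requires a different argument.

## A Details for Section 6

**Proof of Lemma 22.** We first postpone all caps without changing the graph. Go through the layers of the scalar, omitting each cap and leaving its two inputs in place as *idle* wires. Every other box has at most one input, so it can still be applied. Place each new $s$-box immediately after the non-idle wire that precedes it, or before all wires if there is none.

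When a cap is omitted, only previously idled wires lie between its inputs, and nothing is inserted between them later. The omitted caps can therefore be applied at the end, in their original order.

We obtain a cap-free diagram $A$ followed by caps. The output word $W$ of $A$ reduces to $\varepsilon$ by deleting factors $x\bar x$ and $y\bar y$. Hence $W$ is a Dyck word on two kinds of brackets, and the caps follow its unique bracket matching.

Consider the spine that begins at the last $s$-box of $A$. Every later layer replaces one wire by two adjacent wires. The outputs of this spine therefore form a contiguous factor $y\,u\,\bar y\,y\,v\,\bar y$ of $W$.

Cancel factors $x\bar x$ inside $u$ until it has the form $\bar x^ix^j$. These cancellations preserve the Dyck property of $W$. A Dyck word contains neither $y\bar x$ nor $x\bar y$, so $i=j=0$. Thus $u$ is a Dyck word, and so is $v$ by the same argument.

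All outputs of this spine are consequently matched among themselves, and it forms a component $D_w$ with $w$ balanced. Deleting that component leaves a cap-free diagram followed by the caps of its bracket matching. We conclude by induction on the number of spines. ∎

**Proof of Lemma 24.** A *two-stack machine* has finitely many control states, some initial and some final, and a finite stack alphabet. Its transitions have the form $(p,\sigma,X,p')$, with $\sigma\in\{a,\bar a,b,\bar b\}$. Such a transition reads $\sigma$ and changes the control state from $p$ to $p'$. The letters $a$ and $b$ push $X$ on the first and second stack respectively, and $\bar a$ and $\bar b$ pop $X$ from those stacks. A computation is accepting if it leads from an initial to a final state, with both stacks empty at the start and at the end.

Suppose that such a machine accepts $K$. Refine the colouring of $\Theta$ by replacing $h$ with the control states, and $x,\bar x$ with pairs $(x,X),(\bar x,X)$. Each machine transition $(p,\sigma,X,p')$ gives a transition for the generator $\sigma$, with $p$ and $p'$ on the spine and $X$ on the other output. The generator $s_2$ emits an initial state, $z$ requires a final state, and $c$ requires equal stack symbols.

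This finite automaton accepts only well-coloured scalars, and its runs on $D_w$ are exactly the accepting computations on $w$. By Lemma 22 its language is $L_K$. Taking converse relations gives an automaton for $L_K^{\mathrm{op}}$.

It remains to construct a machine for $K_T$. A stack symbol describes one tape cell. It records the cell's content, the state of $T$ if the head is there, whether the cell is first or last, and whether it carries a clock token. The control checks that the input lies in
$$b^+\big((\bar b\,a)^+(\bar a\,b)^+\big)^+\,\bar b^+.$$

On the prefix $b^N$, the machine pushes the initial configuration on $N$ cells, last cell first, with the head and token on the first cell. Each block $(\bar b\,a)^+$ transfers cells to the first stack and must end exactly at the cell marked last. Each block $(\bar a\,b)^+$ transfers them back and must end exactly at the cell marked first. All blocks therefore have $N$ repetitions, and an accepted input has the form $w_{m,N}$.

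During each sweep the machine performs one step of $T$. It carries out a rightward head move in the first pass, or a leftward move in the second. It also advances the token by one cell, and blocks if the token is already on the last cell. After $m$ sweeps the token is on cell $m+1$ and the head is not beyond it, so the simulation is faithful.

On the suffix, the machine pops the tape and checks that the token is on the last cell and that $T$ is in its distinguished state. It accepts precisely when $N=m+1$ and $m\in H_T$. ∎

**Proof of Lemma 27.** Choose a finite $S_0\subseteq S$ containing a source $(0,p)$, a sink $(q,0)$, an inner type $(n,m)\ne(1,1)$, and a suitable type $(k',l')$ for each generator of $\Lambda$. Put
$$d=\gcd\{l-k\mid(k,l)\in S_0\}.$$

We use two colours, $\bullet$ for data and $\circ$ for padding. The alphabet $\Gamma$ has the following distinct generators:

- (i) one generator $\circ^k\to\circ^l$ for each $(k,l)\in S_0$;
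- (ii) one generator $\circ^i\bullet\circ^{n-1-i}\to\circ^j\bullet\circ^{m-1-j}$ for each $0\le i<n$ and $0\le j<m$;
- (iii) one generator $\hat\gamma:\bullet^k\circ^{k'-k}\to\bullet^l\circ^{l'-l}$ for each $\gamma:k\to l$ in $\Lambda$.

Erasing the padding defines a strict monoidal functor $\Pi$ from coloured diagrams to $\mathscr F\Lambda$. It sends (i) to $\mathrm{id}_0$, (ii) to $\mathrm{id}_1$, and $\hat\gamma$ to $\gamma$.

Given an automaton $\Delta$ with states $Q$, let $\Delta^+$ have states $Q\sqcup\{\circ\}$. Padding ports carry $\circ$, and data ports carry elements of $Q$. Generators of kind (ii) preserve the data state, and $\hat\gamma$ acts on data as $\Delta_\gamma$. Then $L^+$ consists of the scalars underlying coloured scalars $D$ with $\Pi(D)\in L$. In particular, it depends only on $L$.

The construction also applies to infinite automata, and it preserves determinism and finiteness. This proves (2), and proves (1) by Proposition 10.

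For (3), call a coloured diagram *silent* if it uses only generators of kinds (i) and (ii). Its erasure is an identity.

*Claim.* If two colour words have the same number of $\bullet$'s and have lengths congruent modulo $d$, there is a silent diagram from the first to the second.

First consider $\circ^i$ and $\circ^j$ with $i\equiv j\pmod d$. The differences $l-k$, for $(k,l)\in S_0$, include the positive number $p$ and the negative number $-q$. The submonoid of $\mathbb Z$ that they generate is therefore a group, namely $d\mathbb Z$. Write $j-i$ as a sum of these differences. Use sources to create a large multiple of $pq$ extra wires, apply the generators of kind (i) corresponding to the summands, and remove the extra wires with sinks. This gives $\circ^i\to\circ^j$.

In a general word, we can thus change the length of any block of padding, including an empty block, by a multiple of $d$. Since $(n,m)\ne(1,1)$, some generator of kind (ii) has $j-i=\pm1$. After enlarging the two neighbouring blocks by multiples of $d$, we may apply it at any chosen $\bullet$. It changes the preceding block by $\pm1$, leaves earlier blocks alone, and preserves the total length modulo $d$.

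By repeating this operation, we correct the residues of the blocks in order, from the first to the last but one. The last residue is then correct because the total lengths are congruent. Adjusting each block by a multiple of $d$ proves the claim.

Now put $B=\bullet\circ^{d-1}$. For $\gamma:k\to l$ in $\Lambda$, choose $t\ge0$ with $k'+t\equiv0\pmod d$. Then also $l'+t\equiv0\pmod d$. By the claim there is a composite
$$\Phi(\gamma):\quad B^k\longrightarrow\bullet^k\circ^{k'-k+t}\xrightarrow{\ \hat\gamma\otimes\mathrm{id}\ }\bullet^l\circ^{l'-l+t}\longrightarrow B^l$$
whose outer arrows are silent. These composites define a strict monoidal functor $\Phi$ on $\mathscr F\Lambda$, sending $1$ to $B$, with $\Pi(\Phi(D))=D$. Forgetting colours, we have $\Phi(D)\in L^+$ if and only if $D\in L$.

Finally, let $\delta$ be a deterministic automaton for $L^+$ with state set $R$. The partial functions
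$$\delta(\Phi(\gamma)):(R^d)^k\rightharpoonup(R^d)^l$$
form a deterministic automaton over $\Lambda$ with state set $R^d$. It accepts $D$ exactly when $\delta$ accepts $\Phi(D)$, so its language is $L$. ∎
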